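\documentclass[aps,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\TT}{\mathrm{TT}}

\begin{document}

\title{{\bf Sharp Damping of Localized Gravitational Waves in Bianchi I Universe}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We determine how fast a localized gravitational wave is damped in every non-flat vacuum Bianchi I (Kasner) universe, with exponents $p_1<0<p_2\le p_3$. Both polarizations are included, and no symmetry or small-angle approximation is imposed. The linearized field equations are reduced to a gauge-invariant master equation, whose solutions are estimated uniformly in the wave vector. We prove that the maximum over space of the metric perturbation decays as $t^{-\gamma}$, where $\gamma=\max\{(1-p_1)/2,\,1-p_2\}$. An extra factor $(\ln t)^{-1/2}$ appears when the two numbers coincide, which happens at the Kasner parameter $u=1+\sqrt2$. We construct a gauge in which this rate is attained, and show that no perturbation other than a pure gauge decays faster in any gauge. Below the threshold the wave splits into two pulses of fixed shape. Above it the wave disperses sideways and decays faster than its Fourier modes. The tidal field of the wave decays in all these universes except the axially symmetric one, where it approaches a non-zero travelling profile.

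\bigskip

KEYWORDS: General Relativity; Bianchi I spacetime; Gravitational waves; Gauge-invariant perturbations; Dispersive decay

\section{Introduction}

The study of gravitational waves (GWs) on a curved background usually begins with a decomposition into modes. Regge and Wheeler \cite{RW} separated the perturbations of the Schwarzschild metric into axial and polar parts and reduced the former to a single wave equation. Zerilli \cite{ZER} did the same for the latter. Malec and Wylezek \cite{M1} later applied this scheme to axial waves in FLRW universes.

In an anisotropic universe the shear acts on the polarization of the wave. Hu \cite{HU} considered propagation along the symmetry axis of a Kasner universe, and Cho and Speliotopoulos \cite{CHO} showed that in general the two polarizations are coupled and acquire an effective mass. A gauge-invariant perturbation theory for Bianchi I models was developed by Pereira, Pitrou and Uzan \cite{PER} and, with axial symmetry, by G\"umr\"uk\c{c}\"uo\u{g}lu, Contaldi and Peloso \cite{PELO}.

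Guha and Datta \cite{GD} applied the Regge-Wheeler (RW) gauge to the vacuum Bianchi I universe with exponents $(-1/3,2/3,2/3)$. Assuming a small polar angle, they expressed the axial modes through biconfluent Heun functions. From the first-derivative terms in their wave equation they inferred that the waves are damped, but no rate was given. Polar modes and a stiff fluid were included in \cite{DGC}.

The most precise late-time results known to us concern individual Fourier modes. They are due to G\"umr\"uk\c{c}\"uo\u{g}lu, Kofman and Peloso \cite{GKP} in the axially symmetric case, and to Kofman, Uzan and Pitrou \cite{KUP} for general exponents. A wave vector with $k_1\neq0$ turns towards the contracting axis, the amplitude of the mode falls as $t^{-(1-p_1)/2}$, and its Weyl tensor grows relative to that of the background. In the mathematical literature, Petersen \cite{P16} studied scalar modes on Kasner spacetimes, and Ringstr\"om \cite{RING} obtained energy estimates and asymptotics for systems of wave equations on backgrounds with toroidal sections. The recent work on linearized gravity by Li \cite{LI}, Sabitbek and Shao \cite{SS} and Petersen \cite{P26} deals with the approach to the singularity.

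The law for one mode does not determine the fate of a wave of finite extent, because it is not uniform in the wave vector. Modes with $k_1=0$ decay more slowly, long modes can grow for an arbitrarily long time before they oscillate, and different modes interfere. To our knowledge, the sharp rate of damping of a localized GW in a general Kasner universe has not been found before.

In this paper we find this rate for all non-flat vacuum Bianchi I universes. It is given by \eqref{D} and \eqref{Dcases} below, and we prove it both as an upper bound and as a lower bound valid in every gauge. The master equation that we use is that of \cite{PER,KUP}. The separate treatment of each mode before and after it starts to oscillate is also familiar, for example from \cite{RING,LI,SS}. What is new is the uniform control of the modes and the resulting law, including its transition at $u=1+\sqrt2$. Sec.~II describes the background, and Sec.~III contains the linearized equations and the choice of gauge. The upper bound is derived case by case in Sec.~IV, and the lower bound in Sec.~V. The results are collected and discussed in Sec.~VI, and we conclude in Sec.~VII. We set $c=G=1$ and $\tau=\ln t$, and a prime denotes $\partial/\partial\tau$. The letters $C$ and $c_0$ stand for positive constants that may depend on the background and on the initial data, but not on time, position or wave vector.

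\section{The unperturbed Bianchi I background}

A non-flat vacuum Bianchi I metric can be written as
\begin{equation}\label{kasner}
ds^2=dt^2-\sum_{i=1}^3t^{2p_i}dx_i^2,\qquad
(p_1,p_2,p_3)=\frac{(-u,\;1+u,\;u+u^2)}{1+u+u^2},\qquad 1\le u<\infty .
\end{equation}
We take $x\in\mathbb R^3$ and $t\ge1$. The matrix $P=\mathrm{diag}(p_1,p_2,p_3)$ obeys $\tr P=\tr P^2=1$, and $-1/3\le p_1<0<p_2\le p_3<1$. The background of \cite{GD} is $u=1$. We define
\begin{equation}\label{D}
W(t)=1+\int_1^t\tilde t^{\,p_1-2p_2}\,d\tilde t,\qquad D(t)=\big[t^{1-p_1}W(t)\big]^{-1/2}.
\end{equation}
The number $1+p_1-2p_2$ has the sign of $u^2-2u-1$, whereas $1+p_1-2p_3$ is always negative. At late times, therefore, up to factors bounded above and below,
\begin{equation}\label{Dcases}
D(t)\asymp
\begin{cases}
t^{-(1-p_1)/2}, & 1\le u<1+\sqrt2,\\
t^{-(3+\sqrt2)/7}(\ln t)^{-1/2}, & u=1+\sqrt2,\\
t^{-(1-p_2)}, & u>1+\sqrt2 .
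\end{cases}
\end{equation}
We shall also need the exponent $\mu=p_3-p_1$, which satisfies
\begin{equation}\label{gaps}
2-\mu-\frac{1-p_1}{2}=\frac{3+3p_1-2p_3}{2}>0,\qquad 2-\mu-(1-p_2)=2(1-p_3)>0 .
\end{equation}
In particular $t^{\mu-2}=o(D(t))$.

We write $f(x)=\int f(k)e^{ik\cdot x}d^3k$, using the same letter for a field and its transform. For $k\ne0$ let
\begin{equation}
K_i=k_it^{1-p_i},\qquad R=|K|,\qquad n=K/R,\qquad \Pi=1-nn^T .
\end{equation}
Thus $R$ is the physical wave number multiplied by $t$. For a symmetric matrix $A$ we put $A_\perp=\tr(\Pi A)$ and $A^{\TT}=\Pi A\Pi-\frac12A_\perp\Pi$. We write $A\cdot\tilde A=\tr(A\tilde A)$, and $|A|$ is the Frobenius norm. The background enters through
\begin{equation}
\theta=P_\perp=1-n^TPn,\qquad q=\Pi Pn,\qquad S=P^{\TT},\qquad Q=(qq^T)^{\TT},
\end{equation}
which are smooth functions of $n$. From $K'=(1-P)K$ we find
\begin{equation}\label{flow}
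R'=\theta R,\qquad n'=-q,\qquad \theta'=2|q|^2,\qquad \theta\ge1-p_3>0 .
\end{equation}
Hence $R$ grows at least exponentially in $\tau$, at a rate independent of $k$. If $A=A^{\TT}$ at all times, differentiating $An=0$ gives $A'n=Aq$. The projected derivative is then
\begin{equation}\label{nabla}
\nabla A\equiv\Pi A'\Pi=A'-[\Gamma,A],\qquad \Gamma=nq^T-qn^T .
\end{equation}
Since $\Pi'=nq^T+qn^T$, we have $\nabla S=2Q$.

\section{The perturbed metric and field equations}

We write the perturbed metric as $ds^2=N^2dt^2-\gamma_{ij}(dx^i+N^idt)(dx^j+N^jdt)$, with
\begin{equation}
N=1+e\alpha,\qquad N^i=e\,t^{-p_i}\beta_i,\qquad \gamma_{ij}=t^{p_i+p_j}(\delta_{ij}+e\,h_{ij}),
\end{equation}
and keep the first order in the small parameter $e$. The fields $H=(\alpha,\beta,h)$ are components in the orthonormal frame of the background, and $\|H\|$ denotes the supremum of their modulus over $x$ at a given time.

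A solution of the linearized vacuum equations is called \emph{localized} if $H$ and its time derivatives are Schwartz functions of $x$, locally uniformly in $t$. By the usual hyperbolic theory in harmonic gauge, all Schwartz data obeying the linearized constraints generate such a solution. This includes all smooth data of compact support.

Let $\Theta^i{}_j=(2N)^{-1}\gamma^{il}(\partial_t\gamma_{lj}-D_lN_j-D_jN_l)$ be the expansion tensor of the slices, $\Theta$ its trace, and $\mathrm{Ric}$ their Ricci tensor. The vacuum equations are
\begin{gather*}
(\partial_t-\mathcal L_{\vec N})\Theta^i{}_j+N(\Theta\Theta^i{}_j+\mathrm{Ric}^i{}_j)=D^iD_jN,\\
\mathrm{Ric}^i{}_i+\Theta^2-\Theta^i{}_j\Theta^j{}_i=0,\qquad D_i\Theta^i{}_j=D_j\Theta .
\end{gather*}
Let the first-order parts of $\Theta^i{}_j$ and $\mathrm{Ric}^i{}_j$ be $t^{p_j-p_i-1}B_{ij}$ and $t^{p_j-p_i-2}\mathcal R_{ij}$, and put $b=iR\beta$. In Fourier space,
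\begin{align}
2B&=h'+[P,h]-nb^T-bn^T-2\alpha P,\label{B}\\
2\mathcal R&=R^2h-KK^Th-hKK^T+KK^T\tr h=R^2(\Pi h\Pi+h_\perp nn^T),\label{Ric}
\end{align}
and the linearized field equations are
\begin{gather}
B'-[P,B]+(\tr B+\alpha)P-[P,bn^T]+\alpha R^2nn^T+\mathcal R=0,\label{evol}\\
\tr\mathcal R+2\tr B-2\tr(PB)=0,\label{ham}\\
2B^Tn+(\tr h)Pn-\tr(Ph)\,n-2(\tr B)\,n=0.\label{mom}
\end{gather}

The vector field $\xi=tT\partial_t+\sum_it^{1-p_i}X_i\partial_i$ generates the gauge transformation
\begin{equation}\label{gauge}
h\to h+2TP+i(KX^T+XK^T),\qquad \alpha\to\alpha+T'+T,\qquad \beta\to\beta+X'+(1-P)X-iTK .
\end{equation}
A solution is \emph{pure gauge} if a smooth $\xi$ transforms it to zero. Integrating \eqref{gauge} in time, we can bring any localized solution to the synchronous gauge $\alpha=\beta=0$, and it remains localized. In this gauge \eqref{evol} becomes
\begin{equation}\label{sync}
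h''-[P,[P,h]]+(\tr h')P+2\mathcal R=0 .
\end{equation}

It follows from \eqref{gauge} that the matrix
\begin{equation}\label{Psi}
\Psi=L(n)h\equiv h^{\TT}-\frac{h_\perp}{\theta}S
\end{equation}
is gauge invariant. For $k\neq0$ the choice
\begin{equation}\label{TX}
T=-\frac{h_\perp}{2\theta},\qquad X=\frac iR\Big(1-\frac12nn^T\Big)(h+2TP)\,n
\end{equation}
leads to the \emph{transverse gauge}, in which $h=\Psi$. Let $b_\parallel=n\cdot b$. In this gauge \eqref{B} gives
\begin{align*}
\tr B&=-\alpha-b_\parallel,\\
2B^Tn&=2\Psi q-b-b_\parallel n-2\alpha Pn,\\
\tr(PB)&=\tfrac12S\cdot\nabla\Psi+Q\cdot\Psi-(1-\theta)b_\parallel-q\cdot b-\alpha .
\end{align*}
The parts of \eqref{mom} along and across $n$, together with \eqref{ham}, now fix the lapse and the shift:
\begin{equation}\label{lapse}
\alpha=\frac{S\cdot\Psi}{2\theta},\qquad \Pi b=2\Psi q-2\alpha q,\qquad
\theta b_\parallel=-\frac12S\cdot\nabla\Psi+Q\cdot\Psi-2\alpha|q|^2 .
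\end{equation}
Equation \eqref{evol}, multiplied by two, reads
\begin{equation}\label{evol2}
\Psi''-[P,[P,\Psi]]+\big\{[P,nb^T-bn^T]-(nb^T+bn^T)'\big\}-2(\alpha'+b_\parallel)P+R^2\Psi+2\alpha R^2nn^T=0 .
\end{equation}
In the plane orthogonal to $n$ we have $(qq^T\Psi+\Psi qq^T)^{\TT}=|q|^2\Psi$ and $S\Psi+\Psi S=(S\cdot\Psi)\Pi$. Using these identities with \eqref{flow}, \eqref{nabla} and \eqref{lapse}, we find
\begin{align*}
(\Psi'')^{\TT}&=\nabla^2\Psi-|q|^2\Psi,\\
[P,[P,\Psi]]^{\TT}&=(|q|^2+2|S|^2)\Psi-2(S\cdot\Psi)S,\\
\{\cdots\}^{\TT}&=2(qb^T+bq^T)^{\TT}=4|q|^2\Psi-8\alpha Q,\\
\alpha'+b_\parallel&=2\,Q\cdot\Psi/\theta-2|q|^2\,S\cdot\Psi/\theta^2 .
\end{align*}
The TT part of \eqref{evol2} is therefore the master equation
\begin{gather}
\nabla^2\Psi+R^2\Psi+V\Psi=0,\label{master}\\
V\Psi=2(|q|^2-|S|^2)\Psi+\Big(2+\frac{4|q|^2}{\theta^2}\Big)(S\cdot\Psi)S-\frac4\theta\big[(S\cdot\Psi)Q+(Q\cdot\Psi)S\big].\label{V}
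\end{gather}
This is Eq.~(3.36) of \cite{KUP} in our variables. For us, the essential point is that $V$ is a smooth function of $n$ alone.

The transverse gauge is singular for long waves, because of the factor $1/R$ in \eqref{TX}. We therefore use it for short waves only. Let $\zeta(R)$ be smooth, with $\zeta=0$ for $R\le1$ and $\zeta=1$ for $R\ge2$. Starting from the synchronous gauge, we apply \eqref{gauge} with $(\zeta T,\zeta X)$ in place of $(T,X)$, and call the result $H^*$. This is again a real localized solution. It is synchronous for $R\le1$ and transverse for $R\geq2$.

Finally, the tidal field measured by observers at rest in the slices is the electric Weyl tensor $\mathrm{Ric}^i{}_j+\Theta\Theta^i{}_j-\Theta^i{}_l\Theta^l{}_j$. We denote its first-order part in the gauge $H^*$ by $t^{p_j-p_i}E_{ij}$, so that
\begin{equation}\label{E}
t^2E=\mathcal R+(\tr B)P+B-PB-BP .
\end{equation}

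\section{Gravitational waves in Bianchi I universe}

We now estimate the modes uniformly in $k$, and then sum them. Unless it carries a star, $h$ refers to the synchronous gauge.

Let us begin with $R\le4$. If $\mathcal R$ is dropped from \eqref{sync}, the off-diagonal entries obey $h_{ij}''=(p_i-p_j)^2h_{ij}$. The diagonal entries obey $h_{ii}''=-p_i\tr h'$, so that $\tr h''=-\tr h'$. All solutions are combinations of $e^{\pm(p_i-p_j)\tau}$, $1$, $\tau$ and $e^{-\tau}$. The propagator of $(h,h')$ over an interval $\Delta\tau\ge0$ is thus bounded by $Ce^{\mu\Delta\tau}$.

The omitted term satisfies $|\mathcal R|\le CR^2|h|$, and by \eqref{flow} the integral of $R^2d\tau$ over the region $R\le4$ is at most $8/(1-p_3)$. By Gronwall's inequality, the propagator of the full equation obeys a bound of the same form in this region. Hence
\begin{equation}\label{long}
|h|+|h'|\le Ct^\mu\qquad\text{for }R\le4 .
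\end{equation}

For short waves we make a Liouville-Green transformation. Let
\begin{equation}\label{a}
\Phi=\int_0^\tau R\,d\tilde\tau,\qquad Y=R^{1/2}\Psi,\qquad Z=R^{-1}\nabla Y,\qquad a_\pm=\tfrac12e^{\mp i\Phi}(Y\mp iZ).
\end{equation}
Equation \eqref{master} gives $\nabla Z=-RY-R^{-1}UY$, where $U=V+\theta^2/4-|q|^2$. Consequently we have the exact relations
\begin{gather}
\Psi=R^{-1/2}\big(e^{i\Phi}a_++e^{-i\Phi}a_-\big),\label{PsiWKB}\\
a_\pm'-[\Gamma,a_\pm]=\pm\frac{i}{2R}\,U\big(a_\pm+e^{\mp2i\Phi}a_\mp\big).\label{aeq}
\end{gather}
We regard $U$ as acting on all symmetric matrices, by composing it with the TT projection.

Let $\tau_*$ be the time at which $R=1$ if $|k|<1$, and let $\tau_*=0$ otherwise. Since $\Gamma$ is real and antisymmetric, the commutator in \eqref{aeq} does not change the norm of $a=(a_+,a_-)$. Also $\int_{\tau_*}^\infty d\tau/R\le1/(1-p_3)$. Therefore
\begin{equation}\label{twosided}
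C^{-1}|a(\tau_*)|\le|a(\tau)|\le C|a(\tau_*)|\qquad\text{for }\tau\ge\tau_* .
\end{equation}
Put $[k]=\max_i|k_i|^{1/(1-p_i)}$. The condition $R\le1$ implies $t\le1/[k]$. We bound $a(\tau_*)$ by \eqref{long} when $|k|<1$, and by the rapid decrease of the data when $|k|\ge1$. This gives
\begin{equation}\label{abound}
|a|\le C\,\mathcal G(k)\quad\text{for }R\ge1,\qquad \mathcal G(k)=\frac{\max\{1,[k]^{-\mu}\}}{(1+|k|)^{10}} .
\end{equation}

On a compact subset of $\{k_1\ne0\}$, the vector $n$ approaches the $x_1$ axis exponentially in $\tau$, so that $|\Gamma|+1/R$ decays exponentially. By \eqref{aeq}, $a_\pm$ then converges uniformly to a continuous limit $a_\pm^\infty(k)$. By \eqref{twosided}, both limits vanish at $k$ only if $\Psi(\tau,k)=0$ for all $\tau$.

The singularity of $\mathcal G$ at $k=0$ is mild, in the following sense:
\begin{equation}\label{integ}
\int\mathcal G\,(1+|k|)^3\prod_i|k_i|^{-\nu_i}\,d^3k<\infty\qquad\text{if }|\nu_i|<1\text{ and }\mu+\sum_i\nu_i(1-p_i)<2 .
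\end{equation}
Convergence at infinity is clear. The shell $2^{-j-1}<[k]\le2^{-j}$ lies in the box $|k_i|\le2^{-j(1-p_i)}$. As $\sum_i(1-p_i)=2$, it contributes at most $C2^{j[\mu+\sum\nu_i(1-p_i)-2]}$, which is summable over $j\ge0$.

We now split $H^*$ and $E$ by means of $1=[1-\zeta(R/2)]+\zeta(R/2)$. The first part is supported in $R\le4$. There $|H^*|+t^2|E|\le C(|h|+|h'|)$, by \eqref{gauge}, \eqref{TX} and \eqref{E}. This region of $k$-space has volume $Ct^{-2}$. By \eqref{long}, its contribution to $\|H^*\|+t^{2p_1}\|E\|$ is at most
\begin{equation}\label{low}
Ct^{\mu-2}=o(D(t)).
\end{equation}

The second part is supported in $R\ge2$, where \eqref{lapse} holds. Since $\nabla\Psi/R=R^{-1/2}(Z-\theta Y/2R)$ and $Z=i(e^{i\Phi}a_+-e^{-i\Phi}a_-)$, we have in this region
\begin{equation}\label{high}
H^*=R^{-1/2}\sum_\pm e^{\pm i\Phi}M_\pm a_\pm,\qquad
t^{2p_1}E=\Omega^2R^{-1/2}\sum_\pm e^{\pm i\Phi}\tilde M_\pm a_\pm .
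\end{equation}
Here $M_\pm$ and $\tilde M_\pm$ are linear maps, smooth in $n$ and polynomial in $1/R$. Moreover $\tilde M_\pm=\frac12+O(1/R)$, because $\mathcal R=R^2\Psi/2$. The factor $\Omega=Rt^{p_1-1}$ satisfies $|k_1|\le\Omega\le|k|$, and tends to $|k_1|$ as $t\to\infty$. It remains to estimate integrals of the form
\begin{equation}\label{I}
I=\int e^{i(k\cdot x\pm\Phi)}A\,d^3k,\qquad |A|\le CR^{-1/2}(1+|k|)^2\,\mathcal G ,
\end{equation}
where $A$ is one of the amplitudes in \eqref{high}, multiplied by $\zeta(R/2)$. We shall show that $\|I\|\le CD(t)$. It suffices to consider $\tau\ge1$.

\subsection{Case 1: $1\le u<1+\sqrt2$}

We use $R\ge|k_1|t^{1-p_1}$. By the first inequality in \eqref{gaps}, the criterion \eqref{integ} applies with $\nu=(1/2,0,0)$. Thus
\begin{equation}
\|I\|\le Ct^{-(1-p_1)/2}\int|k_1|^{-1/2}(1+|k|)^2\,\mathcal G\,d^3k\le CD(t).
\end{equation}

In this case we can also find the shape of the wave. For $k_1\neq0$ we have
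\[
0\le R-|K_1|\le\frac{K_2^2+K_3^2}{2|K_1|}=O(t^{1+p_1-2p_2}),
\]
which is integrable in $\tau$. With $\ell(t)=t^{1-p_1}/(1-p_1)$, the difference $\Phi-|k_1|\ell(t)$ therefore tends to a finite limit $\varphi(k)$. Let $\varsigma=\operatorname{sgn}k_1$, and let $F_\pm(x)$ have the Fourier transform $|k_1|^{-1/2}e^{\pm i\varsigma\varphi}a^\infty_{\pm\varsigma}$. Dominated convergence in $L^1(d^3k)$, together with \eqref{low}, gives
\begin{align}
t^{(1-p_1)/2}\,h^*&=\sum_\pm F_\pm(x_1\pm\ell(t),x_2,x_3)+o(1),\label{prof}\\
t^{(1+3p_1)/2}\,E&=-\frac12\sum_\pm\frac{\partial^2F_\pm}{\partial x_1^2}(x_1\pm\ell(t),x_2,x_3)+o(1),\label{profE}
\end{align}
uniformly in $x$. The profiles $F_\pm$ are continuous, vanish at infinity, and are trace-free tensors in the $(x_2,x_3)$ plane.

\subsection{Case 2: $u>1+\sqrt2$}

Here we must use the oscillation of \eqref{I} in $k_2$, and this requires a bound on $\partial_2A$, where $\partial_j=\partial/\partial k_j$ from now on. We may disregard the null set $k_1k_3=0$. With $m=t^{1-p_2}/R$ we have
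\begin{equation}\label{d2}
|\partial_2n|\le m,\qquad|\partial_2R|\le Rm,\qquad|\partial_2\Phi|\le\frac{Rm}{1-p_2}.
\end{equation}
Since $p_1<p_2<p_3$, we can write $p_2=(1-\varepsilon)p_1+\varepsilon p_3$ with $0<\varepsilon<1$. For a small fixed $\eta>0$ we define
\begin{equation}
\kappa=|k_1|^{1-\varepsilon}|k_3|^{\varepsilon},\qquad w=\kappa^{-\eta}(\kappa+|k_2|)^{\eta-1}.
\end{equation}
Now $m^{-2}=k_1^2t^{2(p_2-p_1)}+k_2^2+k_3^2t^{2(p_2-p_3)}$. The first term increases and the last decreases, and both equal $\kappa^2$ at some real time $\tau_0$. Hence $1/m\ge(\kappa+|k_2|)/2$ and $1/m\ge\kappa e^{c_0|\tau-\tau_0|}$. A weighted geometric mean of these two bounds gives
\begin{equation}\label{mw}
\sup_\tau m+\int_{-\infty}^\infty m\,d\tau\le Cw .
\end{equation}
We note also that $1\le2|k|w$, because $\kappa\le|k|$.

Let us differentiate \eqref{sync} with respect to $k_2$. By \eqref{Ric}, $\partial_2h$ obeys the same equation with a source of size at most $CR^2m|h|$. The propagator bound and \eqref{mw} then give $|\partial_2h|+|\partial_2h'|\le Ct^\mu w$ for $R\le1$.

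By \eqref{Psi} and \eqref{a}, $a$ is a linear function of $(h,h')$, with coefficients that are smooth in $n$, $R$ and $e^{\pm i\Phi}$. At $\tau_*$ we have $R=\max\{1,|k|\}$, and by \eqref{d2} the differentiation of these coefficients costs at most a factor $CRm$. Powers of $|k|$ are absorbed by the rapid decrease of the data. Thus $|\partial_2a|\le C\mathcal Gw$ at $\tau=\tau_*$, the derivative being taken at fixed time.

For $\tau\ge\tau_*$ we differentiate \eqref{aeq}. The derivative of the phase is of order $Rm$, and it appears multiplied by $1/R$. Therefore
\begin{equation}
\big|(\partial_2a_\pm)'-[\Gamma,\partial_2a_\pm]\big|\le\frac CR|\partial_2a|+Cm|a| .
\end{equation}
Gronwall's inequality, \eqref{abound} and \eqref{mw} show that $|\partial_2a|\le C\mathcal Gw$ whenever $R\ge1$. Using \eqref{d2} once more, we obtain
\begin{equation}\label{dA}
|\partial_2A|\le CR^{-1/2}(1+|k|)^2\,\mathcal G\,w .
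\end{equation}

The second derivative of the phase is
\begin{equation}\label{Lambda}
\Lambda\equiv\partial_2^2\Phi=\int_0^\tau\tilde t^{\,2-2p_2}\,\frac{K_1^2+K_3^2}{R^3}\,d\tilde\tau ,
\end{equation}
which is positive and decreases with $|k_2|$. Van der Corput's lemma (\cite{STEIN}, Chap.~VIII, Proposition 2) states that if a smooth real function $\phi$ has second derivative of modulus at least $\Lambda_0$ on an interval, then the integral of $e^{i\phi}$ over that interval is at most $8\Lambda_0^{-1/2}$ in modulus. The integral of $e^{i(k\cdot x\pm\Phi)}$ from $0$ to $k_2$, at fixed $k_1$ and $k_3$, is therefore bounded by $8\Lambda(k)^{-1/2}$. Integrating \eqref{I} by parts in $k_2$ and using \eqref{dA}, we get
\begin{equation}\label{vdc}
\|I\|\le C\int(R\Lambda)^{-1/2}(1+|k|)^2\,\mathcal G\,w\,d^3k .
\end{equation}

On the interval $[\tau-1,\tau]$, each $K_i$ changes by a bounded factor. This part of \eqref{Lambda} gives $R\Lambda\ge c_0t^{2-2p_2}(K_1^2+K_3^2)/R^2$. Since $(K_1^2+K_3^2)^{1/2}\ge|K_1|^{1-\varepsilon}|K_3|^\varepsilon=\kappa t^{1-p_2}$, it follows that
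\begin{equation}\label{RL}
(R\Lambda)^{-1/2}\le Ct^{p_2-1}\big(1+|k_2|/\kappa\big).
\end{equation}
Further,
\begin{equation}\label{weights}
w\,(1+|k_2|/\kappa)\le\kappa^{-1}+|k_2|^\eta\kappa^{-1-\eta}.
\end{equation}
For small $\eta$, each term on the right has the form $\prod|k_i|^{-\nu_i}$ with $|\nu_i|<1$ and $\sum\nu_i(1-p_i)=1-p_2$. By the second inequality in \eqref{gaps}, the criterion \eqref{integ} applies. Hence $\|I\|\le Ct^{p_2-1}\le CD(t)$.

\subsection{Case 3: $u=1+\sqrt2$}

The estimates \eqref{vdc}--\eqref{weights} remain valid, but now $1+p_1=2p_2$ and \eqref{RL} can be improved. Let $\tau_1=(p_2-p_1)^{-1}\ln(|k|/|k_1|)$. After the time $\tau_1$ we have $|K_2|,|K_3|\le|K_1|$, so the integrand of \eqref{Lambda} is at least $3^{-3/2}/|k_1|$.

For $\tau\ge2\tau_1$ this yields $R\Lambda\ge c_0t^{1-p_1}\tau=c_0t^{2-2p_2}\tau$. For $\tau<2\tau_1$ we multiply the right side of \eqref{RL} by $(2\tau_1/\tau)^{1/2}>1$. In either event,
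\begin{equation}
(R\Lambda)^{-1/2}\le Ct^{p_2-1}\tau^{-1/2}\big(1+|k_2|/\kappa\big)(1+\tau_1)^{1/2}.
\end{equation}
The last factor is at most $C(1+|k|)^\eta|k_1|^{-\eta}$. The inequalities required in \eqref{integ} are strict, so they still hold when $\nu_1$ is increased by a small $\eta$. Thus $\|I\|\le Ct^{p_2-1}(\ln t)^{-1/2}\le CD(t)$.

Combining the three cases with \eqref{low}, we have proved that for every $u\ge1$
\begin{equation}\label{upper}
\|H^*\|\le CD(t),\qquad\|E\|\le Ct^{-2p_1}D(t).
\end{equation}

\subsection{Comments}

Let us see how the solutions of \cite{GD} fit into this picture. For $u=1$ we may rotate the axes so that $k_3=0$. Let $k_1k_2\neq0$, and put $\sigma=n_2^2$, $v=(-n_2,n_1,0)^T$ and $z=(0,0,1)^T$. Then $\theta=4/3-\sigma$, $\sigma'=-2\sigma(1-\sigma)$, $q=n_1n_2v$ and $S=-\frac\sigma2(vv^T-zz^T)$. The axial mode $\Psi=\psi(vz^T+zv^T)$ decouples in \eqref{master}, with $V=2\sigma-3\sigma^2$. Its equation factorizes as
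\begin{equation}\label{axial}
(\partial_\tau+\sigma)(\partial_\tau-\sigma)\psi+R^2\psi=0 .
\end{equation}
The RW gauge $h_{23}=0$ is reached from the transverse gauge with $T=0$ and $X=i\psi n_1z/K_2$. The surviving components are
\begin{equation}\label{RWcomp}
h_{13}=-\frac{\psi}{n_2},\qquad\beta_3=\frac{ik_1}{k_2}\,t\,y,\qquad y=\frac{\psi'-\sigma\psi}{R}.
\end{equation}
Equation \eqref{axial} implies $y'+\frac43y=-R\psi$, and hence $y''+(R^2-\frac{16}9)y=0$. The RW function $h_0\propto t^{2/3}\beta_3\propto t^{5/3}y$ therefore satisfies
\begin{equation}
\frac{d^2h_0}{dt^2}-\frac{7}{3t}\frac{dh_0}{dt}+\Big(\frac1{t^2}+\frac{k_2^2}{t^{4/3}}+k_1^2t^{2/3}\Big)h_0=0 .
\end{equation}
This is the temporal equation of \cite{GD}, with $l(l+1)$ replaced by $k_2^2$. The surfaces of symmetry are planes, and with plane harmonics the Heun solutions of \cite{GD} hold without any small-angle assumption.

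However, $\psi$ oscillates with amplitude $t^{-2/3}$ by \eqref{PsiWKB}, while $n_2$ falls as $t^{-1}$. The orthonormal component $h_{13}$ in \eqref{RWcomp} thus \emph{grows} as $t^{1/3}$. The damping cannot be read off from the RW variables, and a statement about its rate has to allow for all gauges.

\section{The lower bound in an arbitrary gauge}

Suppose that the localized solution is not pure gauge. Then $\Psi$ does not vanish identically. For otherwise, by \eqref{lapse}, the transformation \eqref{TX} would remove the whole perturbation. Its singularity $1/|k|$ is integrable in three dimensions, so it defines a smooth vector field.

By continuity and the relation $\Psi(-k)=\overline{\Psi(k)}$, there is a wave vector $k^0$ with $k^0_1>0$ at which $\Psi$ is not identically zero. By \eqref{twosided}, one of $a_\pm^\infty(k^0)$ is non-zero. We take it to be $a_+^\infty(k^0)$. In the other case the argument is the same, with $x_0$ below replaced by $-x_0$.

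We test the wave against a packet on which the phase is almost linear, as in the Knapp example of harmonic analysis \cite{STEIN}. Let $\chi\ge0$ be a smooth function of unit integral, supported in $[-1,1]^3$. For a small $\lambda>0$ define $f_t(k)=\chi(r)$, where
\begin{equation}\label{box}
k=(1+\lambda r_1)\,k^0+\lambda\big(0,\;W^{-1/2}r_2,\;r_3\big),\qquad d^3k=\lambda^3k_1^0\,W^{-1/2}\,d^3r .
\end{equation}
We consider
\begin{equation}
J=\int f_t(k)\,\Psi(\tau,k)\,e^{ik\cdot x_0}\,d^3k,\qquad x_0=-\frac{\partial\Phi}{\partial k}(\tau,k^0).
\end{equation}

Near $k^0$, equation \eqref{Lambda} gives $\partial_2^2\Phi\le W/k_1$. Similarly $\partial_3^2\Phi\le C$, because $1+p_1-2p_3<0$. The function $\Phi$ is convex in $k$, so $|\partial_2\partial_3\Phi|\le CW^{1/2}$. It is also homogeneous of degree one. We take out the factor $1+\lambda r_1$, expand in $k_2$ and $k_3$, and use Euler's identity. On the support of $f_t$ this gives
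\begin{equation}\label{linear}
\Phi(\tau,k)+k\cdot x_0=O(\lambda^2),
\end{equation}
uniformly in $t$.

Now insert \eqref{PsiWKB} in $J$. On the support of $f_t$ we have $R^{-1/2}=t^{-(1-p_1)/2}(k_1^{-1/2}+o(1))$, and $a_\pm$ converges uniformly to the continuous function $a^\infty_\pm$. By \eqref{linear}, the phase of the $a_+$ term is $O(\lambda^2)$, and that of the $a_-$ term is $2k\cdot x_0+O(\lambda^2)$.

The function $2k\cdot x_0$ is affine in $r$, and its slope along $r_1$ is $-2\lambda\Phi(\tau,k^0)$, which tends to $-\infty$. Hence $\int\chi e^{2ik\cdot x_0}d^3r\to0$ by the Riemann-Lebesgue lemma. We arrive at
\begin{equation}
J=\lambda^3(k_1^0)^{1/2}D(t)\,\big[a_+^\infty(k^0)+\Delta(\lambda,t)\big],\qquad\lim_{\lambda\to0}\limsup_{t\to\infty}|\Delta|=0 .
\end{equation}
Fixing $\lambda$ small enough, we conclude that $|J|\ge c_0D(t)$ for all sufficiently large $t$.

It remains to bound $J$ by the metric perturbation. Let $\tilde h$ be the spatial perturbation obtained from $h$ by any smooth vector field $\xi$, with no restriction on its growth. We may assume that $\tilde h$ is bounded at the time considered, as otherwise there is nothing to prove.

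Since $R^2\Pi$ and $\theta R^2=K^T(1-P)K$ are polynomials in $k$, so is $\theta R^6L(n)$. It is thus a differential operator, and by \eqref{gauge} it annihilates $\tilde h-h$. Hence $L(n)\tilde h=\Psi$ on $k\neq0$, in the sense of distributions. It follows that $J$ is the convolution of $\tilde h$ with the inverse Fourier transform of $f_tL(n)$, evaluated at $x_0$.

The vector $n$ is parallel to $(k_1,\,k_2t^{p_1-p_2},\,k_3t^{p_1-p_3})$. So $f_tL(n)$, as a function of $r$, has fixed support and derivatives of every order bounded uniformly in $t$. The $L^1$ norm of an inverse Fourier transform is unchanged by an affine change of the variable $k$. The convolution kernel is therefore bounded in $L^1$, and $|J|\le C\|\tilde h\|$.

The same argument applies to the tidal field, with $f_t$ in place of $f_tL(n)$. Indeed, by \eqref{high}, $t^{2p_1}E=\frac12k_1^2\Psi+o(t^{-(1-p_1)/2})$ on the support of $f_t$. We have thus shown that, for all sufficiently large $t$,
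\begin{equation}\label{lower}
\|\tilde h\|\ge c_0D(t),\qquad\|E\|\ge c_0t^{-2p_1}D(t).
\end{equation}

\section{Analysis of Results and Discussions}

Equations \eqref{upper}, \eqref{lower}, \eqref{prof} and \eqref{profE} establish the following result. \emph{Let $H$ be a localized solution of the linearized vacuum equations on any background \eqref{kasner}, and let $D(t)$ be given by \eqref{D}.}
\begin{enumerate}
\item[(i)] \emph{There is a gauge in which the solution is localized and all components of the metric perturbation are bounded by $CD(t)$, for all $x$ and all $t\ge1$. In this gauge the tidal perturbation is bounded by $Ct^{-2p_1}D(t)$.}
\item[(ii)] \emph{Unless $H$ is pure gauge, there are $c_0>0$ and $t_0$, independent of the gauge, such that in every gauge $\sup_x|h(t,x)|\ge c_0D(t)$ for all $t\ge t_0$. In the gauge of (i), also $\sup_x|E(t,x)|\ge c_0t^{-2p_1}D(t)$ for $t\ge t_0$.}
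\item[(iii)] \emph{If $u<1+\sqrt2$, then in the gauge of (i) the wave approaches the two travelling pulses \eqref{prof} and \eqref{profE}, uniformly in space.}
\end{enumerate}
The rate is thus the same for every localized wave. No choice of polarization or of initial profile can improve it.

The two factors in $D(t)$ have different origins. The factor $t^{-(1-p_1)/2}$ is the damping of a single mode found in \cite{GKP,KUP}. The factor $W^{-1/2}$ is due to interference. A ray with $k_1k_2\ne0$ moves along $x_2$ by the coordinate distance $|\partial_2\Phi|$, which is of order $W(t)$, while its displacement along $x_3$ stays bounded. Below the threshold $W$ is bounded, and the pulses keep their shape in comoving coordinates. Above it they spread without limit along the intermediate axis, and the law for a single mode no longer gives the rate.

As a result, the exponent $\gamma=\max\{(1-p_1)/2,\,1-p_2\}$ is not monotonic along the Kasner family. It equals $2/3$ at $u=1$, falls to its minimum $(3+\sqrt2)/7\approx0.63$ at $u=1+\sqrt2$, and then rises towards $1$ as the background approaches flat spacetime. Long waves can grow as fast as $t^{\mu}$ before they oscillate, but by \eqref{low} they occupy too small a region of $k$-space to affect this law.

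The tidal field obeys $t^{-2p_1}D(t)\le t^{-(1+3p_1)/2}$, and so it decays whenever $u>1$. For $u=1$, the universe of \cite{GD}, the blueshift along the contracting axis exactly compensates the damping. There the metric perturbation falls as $t^{-2/3}$, but by \eqref{profE} and (ii) the tidal field tends to a non-zero travelling profile. In every case the tidal perturbation eventually exceeds the background curvature, which is of order $t^{-2}$. The relative growth of the Weyl tensor noticed in \cite{GKP,KUP} therefore persists for localized waves, even though the metric perturbation itself tends to zero.

\section{Summary and Conclusions}

We have obtained the exact rate at which localized gravitational waves are damped in all non-flat vacuum Bianchi I universes. The amplitude falls as $t^{-(1-p_1)/2}$ for $u<1+\sqrt2$ and as $t^{-(1-p_2)}$ for $u>1+\sqrt2$, with a logarithmic correction at the threshold. The rate is attained in an explicit gauge and cannot be improved in any other. In particular, the metric of each of these universes is linearly stable towards the future under localized perturbations. For the axially symmetric background of \cite{GD}, the qualitative statement of damping is replaced by the law $t^{-2/3}$ for both polarizations, with the qualification that the tidal field is not damped.

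The analysis is linear and is restricted to vacuum. Its constants are not uniform in the flat limit $u\to\infty$. We have not treated a background containing a fluid, or the back-reaction of the waves on the expansion.

\end{document}
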